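\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\dt}{\delta}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}

\begin{document}
\title{Linear forms in $\dt$-characters at almost all primes}
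\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\dt$-character of a torus measures the distance from a point to the canonical lift of its reduction. We prove a version of Baker's theorem for this character in which the prime varies: a non-trivial linear form in its values at algebraic numbers, with algebraic coefficients, has bounded $p$-adic valuation outside a set of primes of arbitrarily small upper density. We deduce the same statement for the values $L_p(1,\chi)$ and for the $p$-adic regulator of any real abelian field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $p$ be an odd prime. Borger and Gurney~\cite{BG} showed that a lift of an ordinary $p$-divisible group to the Witt vectors is the Serre--Tate canonical lift precisely when it carries a $\dt$-structure compatible with its group law. An object defined over a number field is a lift of its reduction at almost every prime. One can therefore ask how close it comes to being the canonical lift as the prime varies.

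The first case is that of the $p$-divisible group attached to a point of a torus. Here the distance to the canonical lift is measured by Buium's $\dt$-character~\cite{Buium}
\[
\psi_\fp(\alpha)=\frac1p\log\frac{\varphi(\alpha)}{\alpha^p}
=\frac1p\log\Big(1+p\,\frac{\dt(\alpha)}{\alpha^p}\Big).
\]
In this formula $\fp$ is an unramified prime over $p$ of a number field $K$, the number $\alpha\in K$ is a unit at $\fp$, and $\varphi$ is the Frobenius of $K_\fp$. We normalise the valuation of $K_\fp$ by $v_\fp(p)=1$. Our main result is that, at most primes, no algebraic linear relation among the values of $\psi_\fp$ holds to more than bounded precision.

\begin{thmx}\label{thm:A}
Let $\alpha_1,\dots,\alpha_n\in K^\times$ be multiplicatively independent, and let $\beta_0,\dots,\beta_n\in K$ be not all zero. Then there is a constant $C$ with the following property. For $2\leq S\leq X^{1/4}$, the number of primes $p\leq X$ lying under a prime $\fp$ with
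\[
v_\fp\big(\beta_0+\beta_1\psi_\fp(\alpha_1)+\cdots+\beta_n\psi_\fp(\alpha_n)\big)\geq S
\]
is at most
\[
C\,\frac{\log S}{S^{1/(n^2+n)}}\cdot\frac{X}{\log X}.
\]
\end{thmx}

Let us say that a function of the prime $p$ is \emph{bounded at almost all primes} if, for each $\varepsilon>0$, it is bounded outside a set of primes of upper density less than $\varepsilon$. The valuation in theorem~\ref{thm:A} has this property, whichever $\fp$ is chosen over each $p$. The theorem also shows that, for each $\varepsilon>0$, the valuation exceeds $X^{\varepsilon}$ for only $O(X^{1-\varepsilon'})$ primes $p\leq X$, with $\varepsilon'>0$.

Irrational coefficients are what is needed for applications, because the value at $1$ of a Kubota--Leopoldt $L$-function is a linear form of exactly this kind.

\begin{thmx}\label{thm:B}
The following functions of $p$ are bounded at almost all primes:
\begin{enumerate}[label=\textup{(\roman*)}]
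\item $v_p(L_p(1,\chi))$, where $\chi$ is a non-trivial even primitive Dirichlet character and the embeddings $\overline{\Q}\to\C_p$ are arbitrary;
\item $v_p(R_p(F))$, where $R_p(F)$ is the $p$-adic regulator of a real abelian field $F$;
\item $v_p(\#\sT_p(F))$, where $\sT_p(F)$ is the torsion subgroup of the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$.
\end{enumerate}
\end{thmx}

Leopoldt's conjecture for $F$, proved by Brumer~\cite{Brumer}, says that $v_p(R_p(F))$ is finite for each $p$. Gras~\cite{Gras} conjectures that $\sT_p(F)$ is trivial for all large $p$. Theorem~\ref{thm:B} lies between the two: it gives $\#\sT_p(F)\leq p^{C}$ for, say, $99$ per cent of the primes, with $C$ depending only on $F$.

At a single prime, the non-vanishing of linear forms in logarithms is the theorem of Baker and Brumer. The effective estimates, such as those of Yu~\cite{Yu}, contain the size of the residue field as a factor. Even for one logarithm, Stewart's improvement~\cite{Stewart} on the trivial bound $O(p/\log p)$ saves less than a power of $p$. Unconditional results in which the prime varies are recent. Infinitely many primes, and in fact more than a third of them, are now known to be non-Wieferich to the base $2$; see \cite{NW} and \cite{Third}, the first of which uses a determinant method of Matsusaka. These results are sharper than ours for that base. The closest earlier work is theorem 1.4 of~\cite{LPF}, which estimates the Wieferich depths of a fixed rational number over many primes at once. The idea that congruences of large depth can be excluded in this way comes from that paper, and we claim nothing new in the case it concerns, where $n=1$, $\beta_0=0$ and $\alpha_1$ is rational. What is new here is the treatment of any number of logarithms, with algebraic coefficients and a constant term.

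The proof uses one determinant for all the primes $p$ of size about $Y$ with a given Frobenius element $\sigma$. The point $(\alpha,\sigma\alpha)$ of $\Gm^n\times\Gm^n$ and its powers lie, modulo each such prime, on the graph $y=x^p$ of the Frobenius lift of the torus. We take polynomials whose degree in $x$ is about $Y$ times their degree in $y$, so that all these graphs have comparable degree. We also adjoin the two functions $\sum\beta_i\log x_i$ and $\sum\beta_i\log y_i$. If the linear form is very small at $\fp$, then a positive proportion of these polynomials are very small near the graph, and the determinant is highly divisible by $\fp$. No single prime contributes enough to matter, but a positive proportion of them would contribute more than the size of the determinant allows.

The general tools are classical. They are Laurent's interpolation determinants~\cite{Laurent}, the unequal degrees of the Thue--Siegel--Roth method, the Chudnovskys' bound for the denominators of powers of a logarithm~\cite{CC}, and Philippon's zero estimate~\cite{Ph1},~\cite{Ph2}. We prove the form of the zero estimate that we need.

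Two natural goals are not reached. We say nothing about small $S$, so we do not prove that $\sT_p(F)$ is trivial for infinitely many $p$. Nor do we treat the Serre--Tate parameters of abelian varieties. The argument uses the powers of $\alpha$, which are all nearly canonical as soon as $\alpha$ is, and we have no substitute for them in that case.

\section{$\dt$-characters and canonical lifts}
In this section we explain how $\psi_\fp$ is related to canonical lifts, and we put linear forms into a convenient shape.

\subsection{The $\dt$-character of $\Gm$}\label{sec:psi}
Let $W$ be the ring of Witt vectors of a finite field of odd characteristic $p$. Write $v$ for its valuation and $\varphi(x)=x^p+p\dt(x)$ for its Frobenius. For $\alpha\in W^\times$, the ratio $\varphi(\alpha)/\alpha^p$ lies in $1+pW$, and so the formula in the introduction defines a homomorphism $\psi\colon W^\times\to W$.

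Let $\langle\alpha\rangle\in1+pW$ be the quotient of $\alpha$ by the Teichm\"uller lift of its reduction, and put $\log_p\alpha=\log\langle\alpha\rangle$. Then
\begin{equation}\label{eq:psi-log}
\psi(\alpha)=\tfrac1p\log_p\varphi(\alpha)-\log_p\alpha,
\qquad v(\psi(\alpha))=v(\langle\alpha\rangle-1)-1.
\end{equation}
The $p$-power roots of $\alpha$ define an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$ over $W$. Its Serre--Tate parameter is $\langle\alpha\rangle^{\pm1}$, the sign being a matter of convention. So $v(\psi(\alpha))\geq S$ if and only if this extension agrees with the canonical lift modulo $p^{S+1}$. For a point of $\Gm^n$, the Serre--Tate deformation space is a formal torus of dimension $n$. Theorem~\ref{thm:A} concerns the distance from the point's image under $\psi$ to an algebraic affine hyperplane in the Lie algebra of that torus.

\subsection{Linear forms}\label{sec:forms}
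Given $\alpha_1,\dots,\alpha_n\in K^\times$ and $\beta_0,\dots,\beta_n\in K$, we write
\[
\Lambda_\fp=\beta_0+\beta_1\psi_\fp(\alpha_1)+\cdots+\beta_n\psi_\fp(\alpha_n).
\]
We discard finitely many primes throughout, so that $p$ is odd and unramified in $K$, the $\alpha_i$ are units above $p$, and the $\beta_i$ are integral above $p$. Enlarging $K$ does not change the valuations $v_\fp(\Lambda_\fp)$.

We call the form \emph{reduced} if $K/\Q$ is Galois, the numbers $\beta_1,\dots,\beta_n$ are linearly independent over $\Q$, and the point $\alpha=(\alpha_1,\dots,\alpha_n)$ has infinite order.

\begin{lemm}\label{lemm:reduced}
If $\sum_{i=1}^n\beta_i\otimes\alpha_i$ is non-zero in $K\otimes_\Z K^\times$, then $\Lambda_\fp$ is equal to a reduced form in at most $n$ numbers.
\end{lemm}
\begin{proof}
Pass to the Galois closure of $K$, and choose a basis $(\beta_j^*)$ of the additive group generated by $\beta_1,\dots,\beta_n$. Write $\beta_i=\sum_j c_{ij}\beta_j^*$ with $c_{ij}\in\Z$, and put $\alpha_j^*=\prod_i\alpha_i^{c_{ij}}$. Then $\Lambda_\fp=\beta_0+\sum_j\beta_j^*\psi_\fp(\alpha_j^*)$. The tensor $\sum_j\beta_j^*\otimes\alpha_j^*$ is the given one, and so the $\alpha_j^*$ are not all roots of unity.
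\end{proof}

\section{A zero estimate}
This section contains the result which will show that our determinant is not zero. We need different orders of vanishing in different directions. Estimates of that kind are due to Philippon~\cite{Ph2}, and the proof below is his argument from~\cite{Ph1}, specialised to linear groups.

\subsection{Multiplicities along a box}
Let $G$ be a product of $d$ copies of $\Gm$ or $\Ga$ over $\C$. In this section we write its group law additively. Let $X_1,\dots,X_d$ be the coordinates, and let $e_1,\dots,e_d$ be the corresponding basis of $\Lie G$. We regard elements of $\Lie G$ as invariant vector fields.

Fix $\partial_1,\dots,\partial_w\in\Lie G$, positive integers $D^{(1)},\dots,D^{(d)}$ and $T^{(1)},\dots,T^{(w)}$, and a finite subset $\Sigma\subset G$ containing $0$. Write $\Sigma(r)$ for the set of sums of $r$ elements of $\Sigma$.

\begin{prop}\label{prop:zero}
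Let $P$ be a non-zero polynomial of degree at most $D^{(\nu)}$ in each $X_\nu$. Suppose that $\partial^\kappa P$ vanishes on $\Sigma(d)$ whenever $\kappa_j\leq dT^{(j)}$ for all $j$. Then there is a connected algebraic subgroup $H\neq G$ such that
\[
\#\big((\Sigma+H)/H\big)\cdot\prod_{j\in B}T^{(j)}\ \leq\ d!\,\prod_{\nu\in I}D^{(\nu)}
\]
whenever $(e_\nu)_{\nu\in I}$ is a basis of $\Lie G/\Lie H$ and $(\partial_j)_{j\in B}$ is linearly independent in this quotient.
\end{prop}
\begin{proof}
For $0\leq r\leq d$, let $\sF_r$ be the set of translates by $\Sigma(r)$ of the polynomials $\partial^\kappa P$ with $\kappa_j\leq rT^{(j)}$ for all $j$. Let $Z_r\subset G$ be their common zero set. Then
\[
G\neq Z_0\supset Z_1\supset\cdots\supset Z_d\ni0,
\]
and so $\dim Z_r=\dim Z_{r+1}$ for some $r<d$. Choose an irreducible component $V$ of $Z_{r+1}$ of this dimension, and let $H$ be the identity component of its stabiliser. We have $\dim H\leq\dim V<d$.

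Let $\sG$ be the vector space spanned by the translates of $\sF_r$ by the points of $V$. Its elements satisfy the same degree bounds as $P$, and their common zero set is
\[
E=\{g\in G: g+V\subset Z_r\}.
\]
For $g\in E$, the translate $g+V$ is one of the finitely many components of $Z_r$. Hence $E$ is a finite union of cosets of $H$. Also, since $H+V\subset Z_{r+1}$, we have
\begin{equation}\label{eq:vanish}
\partial^\kappa f|_{\Sigma+H}=0\qquad(f\in\sG,\ \kappa_j\leq T^{(j)}).
\end{equation}

Let $G_I$ be the product of the factors of $G$ indexed by $I$. The map $G_I\times H\to G$ is surjective with finite kernel. So $E\cap G_I$ is finite, and each coset of $H$ in $\Sigma+H$ contains a point $g$ of $G_I$.

Complete a basis of $\Lie H$ and the vectors $(\partial_j)_{j\in B}$ to a basis of $\Lie G$. The exponential map gives local analytic coordinates $(h,(t_j)_{j\in B},t')$ at $g$, in which $g+H$ is defined by $t=t'=0$. By (\ref{eq:vanish}), every $f\in\sG$ lies in the ideal generated by the coordinates $t'$ and the powers $t_j^{T^{(j)}+1}$. Because $G_I$ is transversal to $H$, the functions $t,t'$ restrict to local coordinates on $G_I$. Therefore the ideal generated by $\sG$ in the local ring of $G_I$ at $g$ has colength at least $\prod_{j\in B}T^{(j)}$.

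Now choose $\#I$ general elements of $\sG$. They have finitely many common zeros on $G_I$, and their intersection multiplicity at each $g$ is at least the colength just found. By B\'ezout's theorem on a product of projective lines, the sum of these multiplicities is at most $(\#I)!\prod_{\nu\in I}D^{(\nu)}$.
\end{proof}

\section{The interpolation determinant}
Here we construct a non-zero algebraic number $\Delta$ and bound its size. No prime appears in the construction. Until section~\ref{sec:main}, we fix a reduced form and an element $\sigma\in\Gal(K/\Q)$, and we put $\alpha'=\sigma(\alpha)$. Implied constants depend only on $K$, the $\alpha_i$ and the $\beta_i$.

\subsection{Parameters}\label{sec:param}
Define the constants
\[
d=2n+2,\qquad \eta=\frac{1}{2^{n+7}nd},\qquad A=\frac{8\,d!}{\eta}.
\]
Let $R$ be an integer which is sufficiently large in terms of the fixed data, and put
\[
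J=R^n,\qquad M=R^{n^2+n},\qquad k=AM/2.
\]
Finally let $Y\geq k^3$ be an integer, and put
\[
D_2=AR^{n^2-1},\qquad D_1=2YD_2,\qquad T_1=AR^nD_1,\qquad T_2=\eta AM.
\]
These are all positive integers. They satisfy
\begin{equation}\label{eq:param1}
D_2^nM=(AM)^n,\qquad T_1=AJD_1=2A^2YM/R
\end{equation}
and
\begin{equation}\label{eq:param2}
\frac{T_1}{D_1}=AR^n,\qquad \frac{T_2}{D_2}=\eta R^{n+1},\qquad \frac{T_2}{2M}=4\,d!,\qquad
\frac{T_1}{T_2}\geq\frac{Y}{R}>d!\,(2M)^2.
\end{equation}
For large $R$, all four ratios in (\ref{eq:param2}) exceed $d!$.

\subsection{The matrix}
Let $G=\Gm^n\times\Gm^n\times\Ga\times\Ga$, with coordinates $(x,y,z,z')$. Let $\sP$ be the free $\Z$-module on the monomials
\[
x^iy^jz^lz'^{\,l'}\qquad(0\leq i_\nu<D_1,\quad 0\leq j_\nu<D_2,\quad l+l'<2M).
\]
Its rank is $N=D_1^nD_2^nM(2M+1)$. The powers of the point $(\alpha,\alpha',\beta_0,0)$ of $G$ are
\[
\gamma_u=(\alpha^u,\alpha'^{\,u},u\beta_0,0).
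\]
For a regular function $P$ on $G$, let $P_u$ be the power series in $s=(s_1,\dots,s_n)$ and $t=(t_1,\dots,t_n)$ obtained by the substitution
\begin{equation}\label{eq:leaf}
\begin{aligned}
x_i&=\alpha_i^u(1+s_i), &\qquad z&=u\beta_0+\textstyle\sum_{i=1}^n\beta_i\log(1+s_i),\\
y_i&=\alpha_i'^{\,u}(1+t_i), &\qquad z'&=\textstyle\sum_{i=1}^n\beta_i\log(1+t_i).
\end{aligned}
\end{equation}
We consider the matrix whose columns are indexed by the monomials $P$ of $\sP$ and whose rows are indexed by the triples $(u,a,b)$ with
\[
0\leq u<dJ,\qquad 0\leq a_i\leq dT_1,\qquad 0\leq b_i\leq dT_2.
\]
Its entries are the coefficients of $s^at^b$ in $P_u$. They lie in $K$.

\begin{prop}\label{prop:rank}
This matrix has rank $N$.
\end{prop}
\begin{proof}
Embed $K$ in $\C$. Let
\[
e_i=x_i\frac{\partial}{\partial x_i},\qquad e_i'=y_i\frac{\partial}{\partial y_i},\qquad
g=\frac{\partial}{\partial z},\qquad g'=\frac{\partial}{\partial z'}
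\]
be the coordinate basis of $\Lie G$, and put $\partial_i=e_i+\beta_ig$ and $\partial_i'=e_i'+\beta_ig'$. Under (\ref{eq:leaf}) these two vector fields become $(1+s_i)\partial/\partial s_i$ and $(1+t_i)\partial/\partial t_i$.

Suppose the rank is less than $N$. Then there is a non-zero $P\in\sP\otimes\C$ with $\partial^a\partial'^{\,b}P(\gamma_u)=0$ for every row $(u,a,b)$. Apply proposition~\ref{prop:zero} with $\Sigma=\{\gamma_0,\dots,\gamma_{J-1}\}$. The subgroup $H$ that it provides is the product of a subtorus $H_m$ of $\Gm^{2n}$ and a vector subspace of $\Ga^2$. Accordingly $Q=\Lie G/\Lie H$ is a direct sum $Q_m\oplus Q_a$. We use the following notation:
\begin{itemize}
\item $r_2$ is the rank of the $e_i'$ in $Q_m$, and $r_1=\dim Q_m-r_2$, and $r_a=\dim Q_a$;
\item $\rho_1$ is the rank of the $\partial_i$ in $Q$;
\item $U\subset Q$ is the span of all the $\partial_i$ and $\partial_i'$, and $c$ is its codimension;
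\item $J_H$ is the number of cosets of $H$ which meet $\Sigma$.
\end{itemize}
The space $U$ surjects onto $Q_m$, and so $c\leq r_a\leq2$. The rank of the $e_i$ in $Q_m$ is at least $r_1$ and at most $\rho_1$. In particular $\rho_1\geq r_1$.

For the set $I$ in proposition~\ref{prop:zero}, take $r_2$ of the $e_i'$, then $r_1$ of the $e_i$, and $r_a$ of the vectors $g,g'$. For the set $B$, take $\rho_1$ of the $\partial_i$ and complete them to a basis of $U$ using the $\partial_i'$. Since $\dim U=r_1+r_2+r_a-c$, the conclusion of the proposition is $\Omega\leq d!$, where
\[
\Omega=\frac{J_H}{(2M)^{c}}
\Big(\frac{T_1}{T_2}\Big)^{\rho_1-r_1}
\Big(\frac{T_1}{D_1}\Big)^{r_1}
\Big(\frac{T_2}{D_2}\Big)^{r_2}
\Big(\frac{T_2}{2M}\Big)^{r_a-c}.
\]
We will show that in fact $\Omega>d!$. If $\rho_1>r_1$, this follows from the last inequality in (\ref{eq:param2}). If $c=0$, it follows from (\ref{eq:param2}) because $Q\neq0$.

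So suppose that $\rho_1=r_1$ and $c>0$. Then the $e_i$ have rank exactly $r_1$, and $Q_m$ is the direct sum of the span of the $e_i$ and the span of the $e_i'$. In other words, $H_m=H_1\times H_2$, where $H_1$ and $H_2$ are subtori of $\Gm^n$ of codimensions $r_1$ and $r_2$.

If $r_1<n$, then $\Lie H_1$ contains a non-zero vector $\sum_i q_ie_i$ with rational coefficients. In $Q$ we then have
\[
\textstyle\sum_iq_i\partial_i=\big(\sum_iq_i\beta_i\big)g.
\]
The coefficient on the right is non-zero because the form is reduced, and hence $g\in U$. In the same way, $r_2<n$ implies $g'\in U$. But $Q$ is spanned by $U$, $g$ and $g'$. Therefore at least $c$ of the two numbers $r_1,r_2$ are equal to $n$. In particular $H_1$ or $H_2$ is trivial. Since $\alpha$ and $\alpha'$ have infinite order, this gives $J_H=J$.

Three cases remain, and (\ref{eq:param2}) gives
\begin{align*}
\Omega&\geq \frac{J(AR^n)^n}{2M}=\frac{A^n}{2} &&\text{if $c=1$ and $r_1=n$,}\\
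\Omega&\geq \frac{J(\eta R^{n+1})^n}{2M}=\frac{(\eta R)^n}{2} &&\text{if $c=1$ and $r_2=n$,}\\
\Omega&\geq \frac{J(AR^n)^n(\eta R^{n+1})^n}{(2M)^2}=\frac{(8\,d!)^n}{4} &&\text{if $c=2$.}
\end{align*}
For large $R$, each of these exceeds $d!$. This is the desired contradiction.
\end{proof}

We now fix a non-zero $N\times N$ minor $\Delta\in K$ of the matrix.

\subsection{The size of $\Delta$}
The only delicate point in bounding $\Delta$ is the denominator of a product of logarithms.

\begin{lemm}\label{lemm:denom}
Let $T\geq M^2$, and let $L$ be the least common multiple of all products $k_1\cdots k_l$ of at most $2M$ positive integers with sum at most $T$. Then $\log L\ll T\log M$.
\end{lemm}
\begin{proof}
For a prime $q$ and an integer $m\geq1$, we have $v_q(m)\leq m/q$ and $v_q(m)\leq\log m/\log q$. So $v_q(L)$ is at most $T/q$ and at most $2M\log T/\log q$. Therefore
\[
\log L\leq 2M\,\pi(T/M)\log T+T\sum_{T/M<q\leq T}\frac{\log q}{q}.
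\]
Since $T/M\geq T^{1/2}$, the first term is $O(T)$ by Chebyshev's estimate. The second is $O(T\log M)$ by Mertens's.
\end{proof}

\begin{prop}\label{prop:size}
There is a positive integer $m$ such that $m\Delta$ is an algebraic integer and
\[
\log|\mathrm{Norm}_{K/\Q}(m\Delta)|\ll NYM\,\frac{\log R}{R}.
\]
\end{prop}
\begin{proof}
Put $T=2ndT_1$. Then $|a|+|b|\leq T$ in every row, and $T\geq M^2$ by (\ref{eq:param2}). Let $m_0$ be a positive integer whose product with each $\alpha_i$, $\alpha_i'$ and $\beta_i$ is integral. Every entry of the matrix becomes integral on multiplication by
\[
m_1=L\,m_0^{2ndJD_1+2M}.
\]
By lemma~\ref{lemm:denom} and (\ref{eq:param1}), we have $\log m_1\ll T_1\log R$. Take $m=m_1^N$.

Now fix an embedding of $K$ in $\C$. On the polydisc $|s_i|,|t_i|\leq1/2$, the functions $x_i$ and $y_i$ in (\ref{eq:leaf}) are bounded by $e^{O(J)}$, and $z$ and $z'$ are $O(J)$. By Cauchy's inequality, the logarithm of the absolute value of any entry is at most
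\[
O(JD_1+M\log J)+T\log2\ll T_1.
\]
As $\log N\ll T_1$, expanding the determinant gives $\log|m\Delta|\leq O(NT_1\log R)$. The result follows from (\ref{eq:param1}).
\end{proof}

\section{Divisibility along the graph of Frobenius}
We now show that $\Delta$ is highly divisible by every prime of size about $Y$ at which the linear form is small. In this section, $\fp$ is a prime of $K$ such that
\begin{equation}\label{eq:hyp}
Y/2<p\leq Y,\qquad \text{the Frobenius element at $\fp$ is $\sigma$},\qquad v_\fp(\Lambda_\fp)\geq k.
\end{equation}
Write $\sO$ for the ring of integers of $K_\fp$. The second condition says that $\alpha_i'=\varphi(\alpha_i)$.

\subsection{A Gauss valuation}
For $f=\sum c_{ab}s^at^b\in K_\fp[[s,t]]$, put
\[
V(f)=\inf_{a,b}\big(v_\fp(c_{ab})+|a|/p+|b|\big).
\]
The series with $V(f)>-\infty$ form a ring which is complete for $V$, and we have $V(ff')\geq V(f)+V(f')$. The logarithm converges, and is a homomorphism, on the group of series $f$ with $V(f-1)>0$.

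The inequality $v_p(m)\leq m/p$ shows that $V$ is non-negative on $\log(1+s_i)$ and $\log(1+t_i)$. Hence
\begin{equation}\label{eq:trivial}
V(P_u)\geq0\qquad\text{for all $P\in\sO[x,y,z,z']$ and all $u$.}
\end{equation}

\subsection{Functions transversal to the graph}
Consider the functions
\[
w_i=y_i/x_i^p,\qquad \omega=z'-pz
\]
on $G$. The equations $w=1$ and $\omega=0$ define the graph of the homomorphism $(x,z)\mapsto(x^p,pz)$.

\begin{lemm}\label{lemm:graph}
For every $u$, we have $V(w_{i,u}-1)\geq1$ and
\[
\omega_u=\sum_{i=1}^n\beta_i\log w_{i,u}-pu\Lambda_\fp.
\]
\end{lemm}
\begin{proof}
By definition,
\[
w_{i,u}=\big(\varphi(\alpha_i)/\alpha_i^p\big)^u(1+t_i)(1+s_i)^{-p}.
\]
Each of the three factors $f$ satisfies $V(f-1)\geq1$. For the last one, this is because $(1+s_i)^p\equiv1+s_i^p$ modulo $p$. This proves the first claim. Taking logarithms gives
\[
\log w_{i,u}=pu\,\psi_\fp(\alpha_i)+\log(1+t_i)-p\log(1+s_i).
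\]
Multiply by $\beta_i$, sum over $i$, and compare with (\ref{eq:leaf}).
\end{proof}

So, up to an error divisible by $\Lambda_\fp$, the $n+1$ functions $w_1,\dots,w_n,\omega$ depend on only $n$ small parameters, and they do so in the same way for every $u$. Let $\sM$ be the free $\sO$-module on the monomials $w^j\omega^{l'}$ with $0\leq j_\nu<D_2$ and $0\leq l'<M$. Its rank is $D_2^nM$.

\begin{lemm}\label{lemm:small}
There is a direct summand $\sM_0$ of $\sM$, of rank at least $D_2^nM/2$, such that $V(h_u)\geq k/2$ for all $h\in\sM_0$ and all $u$.
\end{lemm}
\begin{proof}
For $h\in\sM$, form the power series
\[
h\Big(1+\tau_1,\dots,1+\tau_n,\ \sum_{i=1}^n\beta_i\log(1+\tau_i)\Big)=\sum_\kappa h_\kappa\tau^\kappa.
\]
Its coefficients satisfy $v_\fp(h_\kappa)\geq-|\kappa|/p$, again because $v_p(m)\leq m/p$. Let $\sM_0$ consist of the $h$ such that $h_\kappa=0$ whenever $|\kappa|<k$. It is the kernel of a linear map from $\sM$ to a $K_\fp$-vector space, and so it is a direct summand. By (\ref{eq:param1}), its corank is at most
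\[
k^n=2^{-n}(AM)^n\leq D_2^nM/2.
\]

Let $h\in\sM_0$. By lemma~\ref{lemm:graph} we may substitute $\tau_i=w_{i,u}-1$, and the term indexed by $\kappa$ then has valuation at least $|\kappa|(1-1/p)$. Writing $\ell_u=\sum_i\beta_i\log w_{i,u}$, we obtain
\[
V\big(h(w_u,\ell_u)\big)\geq k(1-1/p)\geq k/2.
\]
On the other hand, $V(\omega_u-\ell_u)\geq k$ by lemma~\ref{lemm:graph} and (\ref{eq:hyp}). The polynomial $h$ has coefficients in $\sO$, and $V$ is non-negative on $w_{i,u}$, $\omega_u$ and $\ell_u$. So $h_u=h(w_u,\omega_u)$ differs from $h(w_u,\ell_u)$ by a series of valuation at least $k$.
\end{proof}

\begin{prop}\label{prop:divisible}
Under the assumptions \textup{(\ref{eq:hyp})}, we have $v_\fp(\Delta)\geq NM$.
\end{prop}
\begin{proof}
The change of variables from $(z,z')$ to $(z,\omega)$ is linear and invertible over $\Z$. So $\sP$ has a basis consisting of the functions $x^iy^jz^l\omega^{l'}$, with the same ranges of indices as before. We have $x^ew^j=x^{e-pj}y^j$. Therefore this basis contains the distinct elements
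\[
x^ez^l\cdot w^j\omega^{l'}\qquad(pD_2\leq e_\nu<D_1,\quad 0\leq l<M,\quad 0\leq j_\nu<D_2,\quad 0\leq l'<M).
\]
Since $p\leq Y$, there are at least $(D_1/2)^n$ choices of $e$. It follows that
\[
\sP_0=\bigoplus_{e,l}x^ez^l\,\sM_0
\]
is a direct summand of $\sP\otimes\sO$, of rank at least
\[
(D_1/2)^n\cdot M\cdot D_2^nM/2\geq2^{-n-3}N.
\]
By (\ref{eq:trivial}) and lemma~\ref{lemm:small}, every $P\in\sP_0$ satisfies $V(P_u)\geq k/2=AM/4$ for all $u$.

Compute $\Delta$ in a basis of $\sP\otimes\sO$ which extends a basis of $\sP_0$. This changes it only by a unit of $\sO$. The entry in the row $(u,a,b)$ and the column $P$ has valuation at least
\[
V(P_u)-|a|/p-|b|\ \geq\ V(P_u)-nd\,(T_1/p+T_2).
\]
Hence
\[
\frac{v_\fp(\Delta)}{N}\geq2^{-n-5}AM-ndT_2-\frac{ndT_1}{p}.
\]
By the choice of $\eta$, we have $ndT_2=2^{-n-7}AM$. Since $p>Y/2$, equation (\ref{eq:param1}) gives $ndT_1/p\leq4ndA^2M/R$, which is at most $2^{-n-7}AM$ for large $R$. So the right-hand side is at least $2^{-n-6}AM\geq M$.
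\end{proof}

\begin{rema}
The graph $w=1$, $\omega=0$ is a subgroup of $G$ in characteristic zero, but it is no obstruction in proposition~\ref{prop:rank}. The vector fields $\partial_i$, along which the order of vanishing is high, are transversal to it, and so it falls under the case $\rho_1>r_1$. Modulo $p$ they become tangent to it, because the Frobenius map is inseparable. This is why $\Delta$ can be non-zero and yet highly divisible by $\fp$.
\end{rema}

\section{Linear forms, $L$-values and regulators}\label{sec:main}
We can now compare the two estimates for $\Delta$ and deduce the theorems of the introduction.

\subsection{Counting primes}

\begin{theo}\label{theo:main}
Let $\Lambda_\fp$ be a reduced form in $n$ numbers. For $2\leq S\leq X^{1/4}$, we have
\[
\#\{p\leq X: v_\fp(\Lambda_\fp)\geq S\text{ for some }\fp\mid p\}
\ll\frac{\log S}{S^{1/(n^2+n)}}\cdot\frac{X}{\log X}.
\]
\end{theo}
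\begin{proof}
For bounded $S$ this is Chebyshev's estimate, so we may assume that $S$ is large. Let $R$ be the largest integer such that $k=AR^{n^2+n}/2$ is at most $S$. Then $R$ is large, and $R\asymp S^{1/(n^2+n)}$.

Let $Y\geq S^3$ be an integer, and fix $\sigma\in\Gal(K/\Q)$. The determinant $\Delta$ is determined by $R$, $Y$ and $\sigma$ and does not depend on a choice of prime. Suppose there are $E$ primes $p\in(Y/2,Y]$ which lie under a prime $\fp$ with Frobenius element $\sigma$ and $v_\fp(\Lambda_\fp)\geq S$. By proposition~\ref{prop:divisible}, the norm of the non-zero algebraic integer $m\Delta$ is divisible by $p^{NM}$ for each of them. So proposition~\ref{prop:size} gives
\[
E\cdot NM\log(Y/2)\ll NYM\,\frac{\log R}{R},
\qquad\text{that is,}\qquad
E\ll\frac{\log R}{R}\cdot\frac{Y}{\log Y}.
\]
Sum over $\sigma$ and over the powers of two $Y$ in $[S^3,2X]$. This accounts for all the primes in $[S^3,X]$, with a total of the required size. There are at most $X^{3/4}$ smaller primes. They are absorbed by the bound, since $S^{1/(n^2+n)}\leq X^{1/8}$.
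\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
If $\beta_1=\cdots=\beta_n=0$, then $\Lambda_\fp=\beta_0$ is a unit at all but finitely many primes, and there is nothing to prove. Otherwise $\sum_i\beta_i\otimes\alpha_i\neq0$, because the $\alpha_i$ are multiplicatively independent. Apply lemma~\ref{lemm:reduced} and theorem~\ref{theo:main}, noting that the bound only improves when $n$ decreases.
\end{proof}

The next statement involves only the ordinary $p$-adic logarithm. Recall that the primes of degree one have density one among the primes of $K$.

\begin{coro}
Let $\alpha_1,\dots,\alpha_n\in K^\times$ be multiplicatively independent, and let $\beta_1,\dots,\beta_n\in K$ be not all zero. For $S\geq2$, the primes $\fp$ of $K$ such that
\[
\beta_1\log_p\alpha_1+\cdots+\beta_n\log_p\alpha_n\equiv0\pmod{\fp^{S+1}}
\]
have upper density $O(S^{-1/(n^2+n)}\log S)$.
\end{coro}
\begin{proof}
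At a prime of degree one, $\varphi$ is the identity. So (\ref{eq:psi-log}) gives $\psi_\fp=(1/p-1)\log_p$, and we can apply theorem~\ref{thm:A} with $\beta_0=0$.
\end{proof}

The constant term allows us to exclude polynomial congruences for a single value of the $\dt$-character.

\begin{coro}
Let $\alpha\in K^\times$ be of infinite order, and let $f$ be a non-zero polynomial over $K$. Then $\max_{\fp\mid p}v_\fp\big(f(\psi_\fp(\alpha))\big)$ is bounded at almost all primes.
\end{coro}
\begin{proof}
Enlarge $K$ so that $f$ splits, and apply theorem~\ref{thm:A} to each linear factor.
\end{proof}

\subsection{Values of $p$-adic $L$-functions}
Let $\chi$ be a non-trivial even primitive Dirichlet character of conductor $f$. Put $\zeta=e^{2\pi i/f}$, let $\tau(\chi)$ be the corresponding Gauss sum, and let $K$ be the field generated by $\zeta$ and the values of $\chi$. An embedding $\overline{\Q}\to\C_p$ determines a prime $\fp$ of $K$. In what follows, $a$ runs over $(\Z/f\Z)^\times$.

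\begin{lemm}\label{lemm:L}
If $p$ is odd and unramified in $K$, then
\[
L_p(1,\chi)=\frac{\tau(\chi)}{f}\sum_a\overline{\chi}(a)\,\psi_\fp(1-\zeta^a).
\]
\end{lemm}
\begin{proof}
We have $\varphi(\zeta)=\zeta^p$. So (\ref{eq:psi-log}) and the change of variable $a\mapsto ap$ give
\[
\sum_a\overline{\chi}(a)\,\psi_\fp(1-\zeta^a)
=-\Big(1-\frac{\chi(p)}{p}\Big)\sum_a\overline{\chi}(a)\log_p(1-\zeta^a).
\]
By Leopoldt's formula (theorem 5.18 of~\cite{Washington}), the product of the right-hand side with $\tau(\chi)/f$ is $L_p(1,\chi)$.
\end{proof}

\begin{theo}\label{theo:L}
Let $n$ be the degree over $\Q$ of the field of values of $\chi$, and let $2\leq S\leq X^{1/4}$. The number of primes $p\leq X$ such that $v_p(L_p(1,\chi))\geq S$ for some embedding $\overline{\Q}\to\C_p$ is
\[
O_\chi\Big(\frac{\log S}{S^{1/(n^2+n)}}\cdot\frac{X}{\log X}\Big).
\]
\end{theo}
\begin{proof}
The homomorphism $K\otimes K^\times\to\C$ given by $\beta\otimes\alpha\mapsto\beta\log|\alpha|$ sends
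\[
\sum_a\frac{\tau(\chi)\overline{\chi}(a)}{f}\otimes(1-\zeta^a)
\]
to $-L(1,\chi)$, by theorem 4.9 of~\cite{Washington}. This is non-zero by Dirichlet's theorem. The coefficients in the tensor generate an additive group of rank $n$. So the proof of lemma~\ref{lemm:reduced} turns the formula of lemma~\ref{lemm:L} into a reduced form in $n$ numbers, and theorem~\ref{theo:main} applies.
\end{proof}

\subsection{Real abelian fields}

\begin{proof}[Proof of theorem~\ref{thm:B}]
Part (i) follows from theorem~\ref{theo:L}.

Let $F$ have degree $g$, class number $h$ and discriminant $D$, and suppose $p\nmid 2ghD$. The $p$-adic class number formula (theorem 5.24 of~\cite{Washington}) reads
\[
\frac{2^{g-1}hR_p(F)}{\sqrt{D}}=\prod_{\chi\neq1}\Big(1-\frac{\chi(p)}{p}\Big)^{-1}L_p(1,\chi),
\]
where $\chi$ runs over the non-trivial characters of $F$. Hence
\[
v_p(R_p(F))=g-1+\sum_{\chi\neq1}v_p(L_p(1,\chi)).
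\]
A finite sum of functions which are bounded at almost all primes is again such a function. This proves (ii).

Since $p\nmid 2h$, class field theory identifies the Galois group in (iii) with the quotient of $1+p\,\sO_F\otimes\Z_p$ by the image of $\sO_F^\times\otimes\Z_p$. The map $p^{-1}\log_p$ identifies the first of these groups with $\sO_F\otimes\Z_p$. It carries the second into the submodule of elements of trace zero, which is a direct summand of rank $g-1$. As $p\nmid gD$, the determinant of the resulting map between modules of rank $g-1$ is $p^{-(g-1)}R_p(F)$ up to a unit. It is non-zero by Brumer's theorem, and so
\[
v_p(\#\sT_p(F))=v_p(R_p(F))-(g-1).
\]
Thus (iii) follows from (ii).
\end{proof}

\frenchspacing
\begin{thebibliography}{99}

\bibitem{BG}
J. Borger and L. Gurney.
\newblock Canonical lifts and $\dt$-structures.
\newblock arXiv:1905.10495, 2019.

\bibitem{Brumer}
A. Brumer.
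\newblock On the units of algebraic number fields.
\newblock {\em Mathematika}, 14:121--124, 1967.

\bibitem{Buium}
A. Buium.
\newblock {\em Arithmetic differential equations}.
\newblock Mathematical Surveys and Monographs 118. American Mathematical Society, 2005.

\bibitem{CC}
D. V. Chudnovsky and G. V. Chudnovsky.
\newblock Pad\'e approximations and Diophantine geometry.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 82:2212--2216, 1985.

\bibitem{Gras}
G. Gras.
\newblock Les $\theta$-r\'egulateurs locaux d'un nombre alg\'ebrique: conjectures $p$-adiques.
\newblock {\em Canad. J. Math.}, 68:571--624, 2016.

\bibitem{Laurent}
M. Laurent.
\newblock Linear forms in two logarithms and interpolation determinants.
\newblock {\em Acta Arith.}, 66:181--199, 1994.

\bibitem{Ph1}
P. Philippon.
\newblock Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs.
\newblock {\em Bull. Soc. Math. France}, 114:355--383, 1986.

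\bibitem{Ph2}
P. Philippon.
\newblock Nouveaux lemmes de z\'eros dans les groupes alg\'ebriques commutatifs.
\newblock {\em Rocky Mountain J. Math.}, 26:1069--1088, 1996.

\bibitem{Stewart}
C. L. Stewart.
\newblock On divisors of Lucas and Lehmer numbers.
\newblock {\em Acta Math.}, 211:291--314, 2013.

\bibitem{Washington}
L. C. Washington.
\newblock {\em Introduction to cyclotomic fields}, second edition.
\newblock Graduate Texts in Mathematics 83. Springer, 1997.

\bibitem{Yu}
K. Yu.
\newblock $p$-adic logarithmic forms and a problem of Erd\H{o}s.
\newblock {\em Acta Math.}, 211:315--382, 2013.

\bibitem{NW}
There are infinitely many non-Wolstenholme and non-Wieferich primes.
\newblock arXiv:2612.09531, 2026.

\bibitem{LPF}
The largest prime factor of $a^n-b^n$ exceeds $n^{3/2-\varepsilon}$ for almost all $n$.
\newblock arXiv:2612.21348, 2026.

\bibitem{Third}
More than one third of primes are non-Wieferich.
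\newblock arXiv:2612.36233, 2026.

\end{thebibliography}

\end{document}
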